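\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathscr{D}}
\newcommand{\lf}{\operatorname{lf}}
\newcommand{\Case}[2]{\medskip\noindent{\bf Case #1:} \emph{#2}}
\newcommand{\Subcase}[2]{\medskip\noindent{\bf Subcase #1:} \emph{#2}}

\title{On the exact discrepancy of Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balogh, Csaba, Jing and Pluh\'ar proved that minimum degree $(3/4+c)n$ forces a Hamilton cycle of linear discrepancy under every $\{-1,1\}$ labeling of the edges. We determine the exact discrepancy forced by minimum degree $\delta$, for all $n$ and $\delta$. For $r$ colors we obtain the exact answer for all $n$, $r$ and $\delta\ge\frac{r+1}{2r}n+\frac12$. This removes the error term from an asymptotic theorem of Behague, Chakraborti and Le\'on, and $r$ may grow arbitrarily with $n$. We also give a sharp bound for labelings in which most vertices see both signs many times.
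\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Discrepancy problems for spanning subgraphs go back to Erd\H{o}s, F\"uredi, Loebl and S\'os \cite{EFLS}, who considered trees in complete graphs. Balogh, Csaba, Jing and Pluh\'ar \cite{BCJP} took up the subject for general host graphs. For a labeling $f:E(G)\to\{-1,1\}$ and a subgraph $H$, write $f(H)=\sum_{e\in E(H)}f(e)$. If $\mathcal H$ is the family of Hamilton cycles of $G$, then its discrepancy is
\[
\D(G,\mathcal H):=\min_f\max_{H\in\mathcal H}|f(H)|.
\]
It is shown in \cite{BCJP} that $\D(G,\mathcal H)\ge cn/32$ if $G$ has large order $n$ and $\delta(G)\ge(3/4+c)n$, and that $3/4$ cannot be lowered.

Let $n\ge3$, $r\ge2$ and $n/2\le\delta\le n-1$ be integers. Denote by $\D(n,\delta)$ the minimum of $\D(G,\mathcal H)$ over the graphs $G$ of order $n$ with $\delta(G)\ge\delta$. Denote by $h_r(n,\delta)$ the largest $h$ such that every $r$-coloring of the edges of every such graph has a Hamilton cycle with at least $h$ edges of one color. Thus $\D(n,\delta)=2h_2(n,\delta)-n$.

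Freschi, Hyde, Lada and Treglown \cite{FHLT} and Gishboliner, Krivelevich and Michaeli \cite{GKM} found that the threshold for $r$ colors is $\frac{r+1}{2r}n$. The latter authors proved $h_r(n,\delta)\ge2\delta-n$ when $n$ is large and $0\le\delta-\frac{r+1}{2r}n\le n/(28r^2)$. The best result we know for larger $\delta$ is due to Behague, Chakraborti and Le\'on \cite{BCL}. Using the regularity lemma, they showed that for fixed $r$ and $\delta\ge\frac{r+1}{2r}n$,
\begin{equation}\label{eq:BCL}
h_r(n,\delta)=\min\Big\{2\delta-n,\ \frac{2\delta}{r},\ \frac{2n}{r+1}\Big\}+o(n).
\end{equation}

We give exact values, with no assumption that $n$ is large. For two colors the answer is complete.

\begin{theorem}\label{thm:two}
Let $n\ge3$ and $n/2\le\delta\le n-1$. If $\delta>3n/4$, then
\[
\D(n,\delta)=\min\big\{4\delta-3n,\ 2\lfloor 2n/3\rfloor-n\big\}.
\]
If $\delta\le3n/4$, then $\D(n,\delta)$ equals $1$ when $n$ is odd, $2$ when $n\equiv2\pmod4$ and $\delta>n/2$, and $0$ otherwise.
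\end{theorem}

For more colors the answer depends on a parity. Given $r\ge2$ and $1\le\delta\le n-1$, put
\[
\lambda:=\min\Big\{\Big\lceil\frac{2\delta}{r}\Big\rceil,\ \Big\lceil\frac{2n-2}{r+1}\Big\rceil\Big\}.
\]
If $\lambda$ is even, let $\Lambda:=\lambda$. If $\lambda=2s+1$, put
\[
j:=\delta-rs,\qquad m:=n-rs,\qquad b:=m-s-2,
\]
so that $1\le j\le m-1$ and $b\ge0$. In this case let $\Lambda:=\lambda$ if at least one of the following holds, and let $\Lambda:=\lambda+1$ otherwise:
\begin{itemize}
\item[(a)] $mj\le2r$;
\item[(b)] $b\le s+2$ and $b(j+s)-\binom b2\le r-1$;
\item[(c)] $j=1$ and $m\le2s+4$.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $r\ge2$, $\delta\le n-1$, and suppose that $2\delta-n>\lceil n/r\rceil$. Then
\[
h_r(n,\delta)=\min\{2\delta-n,\ \Lambda\}.
\]
\end{theorem}

The hypothesis holds whenever $\delta\ge\frac{r+1}{2r}n+\frac12$. In particular, the error term in \eqref{eq:BCL} is bounded by an absolute constant, uniformly in $r$. The rule defining $\Lambda$ is simpler when $n\ge2r^2$ and $\delta\ge n/2$. Then $s\ge r-1$, so (a) implies (c), and (b) holds only for $b=0$. Hence an odd $\lambda$ is rounded up unless $n=(r+1)s+2$, or $\delta=rs+1$ and $n\le(r+2)s+4$.

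Below the threshold only two values are possible, and we can nearly always decide between them.

\begin{theorem}\label{thm:below}
Let $n\ge3$, $r\ge2$, $\delta\le n-1$, and suppose that $0\le2\delta-n\le k:=\lceil n/r\rceil$. Then $h_r(n,\delta)\in\{k,k+1\}$. Moreover:
\begin{itemize}
\item[(i)] $h_r(n,\delta)=k$ if $k$ is even, or $n\equiv1\pmod r$, or $r=3$ and $3\mid n$, or $r=2$ and $\delta=n/2$;
\item[(ii)] in all other cases $h_r(n,\delta)=k+1$, provided that $r=2$ or $\delta\ge n/2+5r$.
\end{itemize}
\end{theorem}

The second theorem of \cite{BCJP} weakens the degree condition at the price of an assumption on the labeling. Call a vertex \emph{$t$-balanced} if it is incident to at least $t$ edges of each sign. That theorem gives a Hamilton cycle of discrepancy at least $\nu^2n/500$ if $\delta(G)\ge(1/2+8\nu)n$ and at least $(3/4+4\nu)n$ vertices are $\nu n$-balanced. Our next result, applied with $t=\lfloor2\nu n/11\rfloor$, improves this to $2\lfloor2\nu n/11\rfloor$.

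\begin{theorem}\label{thm:bal}
Let $t$ be a positive integer, and let $G$ be a graph of order $n$ with $\delta(G)\ge n/2+15t$. If at least $3n/4+22t$ vertices are $t$-balanced under a labeling $f$, then $G$ has a Hamilton cycle $H$ with $|f(H)|\ge2t$.
\end{theorem}

The bound $2t$ cannot be increased. Let $n\ge92t$ with $4\mid n+2t$. Join an independent set $I$ of size $(n+2t)/4$ completely to a clique $A$ on the other vertices, and fix $X\subset A$ with $|X|=t$. Label the edges between $I$ and $A\setminus X$ by $-1$, and all other edges by $+1$. Every vertex outside $X$ is $t$-balanced, and the hypotheses hold. Every Hamilton cycle $H$ has between $2|I|-2t$ and $2|I|$ negative edges, so $|f(H)|\le2t$.

\subsection*{Remark}
As in \cite{GKMrandom,BCL}, we find a large monochromatic linear forest and extend it to a Hamilton cycle. In those papers the forest comes from a matching in a reduced graph. The new step here is an exact solution of the Ramsey problem for linear forests, Theorem~\ref{thm:forest}. Its counterpart for matchings is known, see \cite{CL,GS,ORR,BCL}. Our tool is the closure of Bondy and Chv\'atal \cite{BC}, which Ning and Wang \cite{NW} applied to the Tur\'an problem for linear forests.

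Theorems~\ref{thm:below}(ii) and~\ref{thm:bal} use the removal of ``bad bowties'' from the stability theorem of Chen, Rong and Xu \cite{CRX}, which develops switching arguments of \cite{BCJP,FHLT}. A bound linear in $t$ can also be extracted from their argument; the point of Theorem~\ref{thm:bal} is the exact value.

\subsection*{Notation}
A \emph{linear forest} is a union of vertex-disjoint paths, and $\lf(\Gamma)$ is the largest number of edges of a linear forest in $\Gamma$. If the edges of $G$ are colored by $1,\dots,r$, then $G_i$ is the spanning subgraph formed by the edges of color $i$. We write $e_\Gamma(B)$ for the number of edges inside $B$, and $x^+=\max\{x,0\}$.

\subsection*{Structure of the paper}
Section~\ref{sec:forest} deals with linear forests. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:ham}. In Section~\ref{sec:small} we study colorings in which all Hamilton cycles are nearly balanced, and prove Theorems~\ref{thm:below}, \ref{thm:two} and~\ref{thm:bal}.

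\section{Monochromatic linear forests}\label{sec:forest}

The aim of this section is the following theorem, which covers every positive minimum degree.

\begin{theorem}\label{thm:forest}
Let $r\ge2$ and $1\le\delta\le n-1$. The minimum of $\max_i\lf(G_i)$, over all $r$-edge-colored graphs $G$ of order $n$ with $\delta(G)\ge\delta$, equals $\Lambda$.
\end{theorem}

Call a graph $\Gamma$ \emph{$\ell$-maximal} if $\lf(\Gamma)\le\ell$ and adding any new edge destroys this property. We use the following theorem from \cite{BC}: if two non-adjacent vertices of a graph of order $N\ge3$ have degree sum at least $N$, then joining them does not change whether the graph is Hamiltonian. The next lemma is a standard consequence.

\begin{lemma}\label{lem:closure}
If $u,v$ are distinct non-adjacent vertices of an $\ell$-maximal graph $\Gamma$, then $d(u)+d(v)\le\ell$.
\end{lemma}

\begin{proof}
Let $n$ be the order of $\Gamma$. Since $\lf(\Gamma+uv)>\ell$, we have $q:=n-1-\ell\ge1$. A graph of order $n$ has a linear forest with $\ell+1$ edges if and only if its vertices can be partitioned into at most $q$ paths, that is, if and only if its join with $K_q$ is Hamiltonian. So the join of $\Gamma$ and $K_q$ is not Hamiltonian, but becomes Hamiltonian on adding $uv$. Hence $d(u)+d(v)+2q<n+q$.
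\end{proof}

This already determines the minimum in Theorem~\ref{thm:forest} to within one.

\begin{lemma}\label{lem:sum}
Every $r$-edge-colored graph $G$ of order $n$ satisfies
\[
\sum_{i=1}^r\lf(G_i)\ge\min\big\{2\delta(G),\ 2n-2-\max_i\lf(G_i)\big\}.
\]
In particular, if $\delta(G)\ge\delta$, then $\max_i\lf(G_i)\ge\lambda$.
\end{lemma}

\begin{proof}
Suppose that $2\delta(G)>\sum_i\lf(G_i)$. Extend each $G_i$ to an $\lf(G_i)$-maximal graph $\Gamma_i$ on $V(G)$. If two vertices were non-adjacent in every $\Gamma_i$, then by Lemma~\ref{lem:closure} their degree sum in $G$ would be at most $\sum_i\lf(G_i)$. So the union of the $\Gamma_i$ is $K_n$. It remains to show that any graphs $\Gamma_1,\dots,\Gamma_r$ with union $K_n$ satisfy
\begin{equation}\label{eq:Kn}
\sum_i\lf(\Gamma_i)+\max_i\lf(\Gamma_i)\ge2n-2.
\end{equation}

We use induction on $n$, the case $n=1$ being trivial. Fix a vertex $v$. If deleting $v$ lowers $\sum_i\lf(\Gamma_i)$ by at least $2$, we are done by induction. Assume that it does not, and let $F_i$ be a spanning linear forest of $\Gamma_i-v$ with the most edges.

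If $\lf(\Gamma_i)=e(F_i)$, then in $\Gamma_i$ the vertex $v$ is adjacent neither to an end of a path of $F_i$ (trivial paths included), nor to both ends of an edge of $F_i$. So its neighbors have degree $2$ in $F_i$ and are independent in $F_i$, which gives $d_{\Gamma_i}(v)\le\lf(\Gamma_i)/2$.

If $\lf(\Gamma_i)=e(F_i)+1$, then $v$ is not adjacent in $\Gamma_i$ to ends of two different paths of $F_i$. This gives $d_{\Gamma_i}(v)\le e(F_i)+1=\lf(\Gamma_i)$.

The second alternative occurs for at most one $i$, and the first occurs for all the others. Now \eqref{eq:Kn} follows from $n-1\le\sum_id_{\Gamma_i}(v)$.
\end{proof}

For the exact value we need a description of the degrees in a maximal graph. It is a variant of Chv\'atal's degree condition \cite{Chv}.

\begin{lemma}\label{lem:structure}
Let $\Gamma$ be an $\ell$-maximal graph with at least $\ell+2$ vertices. Then there are an integer $0\le t\le\ell/2$ and disjoint vertex sets $T,C$ such that $|T|\le t$, the set $C$ is a clique with $|C|\le\ell+1-2t$, and
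\[
d(v)\le\ell-t\ \text{ for }v\in C,\qquad d(v)\le t\ \text{ for }v\notin T\cup C.
\]
\end{lemma}

\begin{proof}
The graph is not complete. Let $t$ be the maximum of $\min\{d(u),d(v)\}$ over the non-adjacent pairs, and fix a vertex $u$ of degree $t$. By Lemma~\ref{lem:closure}, $t\le\ell/2$. The set $K$ of vertices of degree greater than $t$ is a clique. If $|K|\le t$, take $T=K$ and $C=\varnothing$.

Otherwise let $T$ be a $t$-subset of $K$ containing $K\cap N(u)$, and let $C=K\setminus T$. The vertices of $C$ are different from $u$ and not adjacent to it, so their degrees are at most $\ell-t$. Since $K$ is a clique and $C\ne\varnothing$, we get $|K|\le\ell-t+1$.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $\lambda=2s+1$. Suppose that some $r$-edge-colored graph $G$ of order $n$ has $\delta(G)\ge\delta$ and $\lf(G_i)\le2s+1$ for all $i$. Then one of \emph{(a)}, \emph{(b)}, \emph{(c)} holds.
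\end{lemma}

\begin{proof}
If $b=0$, then (b) holds. So assume that $m\ge s+3$, whence $n\ge2s+3$. Extend each $G_i$ to a $(2s+1)$-maximal graph $\Gamma_i$ on $V(G)$, and let $t_i,T_i,C_i$ be given by Lemma~\ref{lem:structure}. Put $a_i=s-t_i\ge0$ and $A=\sum_ia_i$. Number the colors so that $a:=a_1\ge a_2\ge\dots\ge a_r$.

The set $U=V(G)\setminus\bigcup_iT_i$ has at least $m+A$ vertices, and $\delta-\sum_it_i=j+A$. Also $|C_i|\le2a_i+2$. In $\Gamma_i$, a vertex of $U$ has degree at most $t_i+2a_i+1$ if it lies in $C_i$, and at most $t_i$ otherwise.

Let $B\subseteq U$ and $\eta\in\{0,1,2\}$, and write $\beta=|B|$ and $c_i=|B\cap C_i|$. The quantity $\sum_{v\in B}d_\Gamma(v)-\eta\,e_\Gamma(B)$ is a sum of non-negative weights over the edges of $\Gamma$. Hence its value for $G$ is at most the sum of its values for the $\Gamma_i$. As $C_i$ is a clique in $\Gamma_i$, we obtain
\begin{equation}\label{eq:key}
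\beta(j+A)-\eta\binom\beta2\le\sum_{i=1}^r\Big(c_i(2a_i+1)-\eta\binom{c_i}2\Big).
\end{equation}
Each of the three values of $\eta$ will be used once.

\Case{1}{$a=0$ or $m\ge2a+5$.}

For each $i$, discard $\min\{a_i,|C_i\cap U|\}$ vertices of $C_i\cap U$. Let $B$ consist of $m$ of the remaining vertices of $U$. Then $c_i\le a_i+2$, and \eqref{eq:key} with $\eta=0$ gives
\[
m(j+A)\le\sum_i(a_i+2)(2a_i+1)=2r+\sum_ia_i(2a_i+5)\le2r+mA.
\]
So (a) holds.

\Case{2}{$a\ge1$ and $m\le2a+4$.}

Here $4\le m\le2s+4$ and $b\le s+2$. If $j=1$, then (c) holds, so let $j\ge2$. Put $y=m-a-2$. Then $1\le b\le y\le a+2$ and $y\le m/2$. Consider the concave function
\[
g(x)=1+x(j+m-2-x)-\frac{x(x-1)}2.
\]
Condition (b) says that $r\ge g(b)$, and (a) says that $r\ge mj/2$. Since
\[
g(m/2)=\frac{mj}2+\frac{(m-2)(m-4)}8\ge\frac{mj}2,
\]
concavity gives $g(y)\ge\min\{g(b),mj/2\}$. It therefore suffices to prove that
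\begin{equation}\label{eq:goal}
r\ge\min\{g(y),\ mj/2\}.
\end{equation}
Put $u=A-a$. We have $|U\setminus C_1|\ge m+A-2a-2=y+u$. Fix $B\subseteq U\setminus C_1$ with $\beta=y+u$, so that $c_1=0$.

\Subcase{2.1}{$y=1$.}

By \eqref{eq:key} with $\eta=2$,
\[
(1+u)(j+a)\le\sum_{i\ge2}c_i(2a_i+2-c_i)\le\sum_{i\ge2}(a_i+1)^2\le r-1+u(a+2).
\]
As $j\ge2$, this gives $r\ge1+j+a=g(1)$.

\Subcase{2.2}{$y\ge2$.}

We use \eqref{eq:key} with $\eta=1$. Its $i$th summand is $\sum_{z=0}^{c_i-1}(2a_i+1-z)$, which is at most $(a_i+1)(2a_i+1)=1+a_i(2a_i+3)$. For integers $p,x\ge0$ define
\[
F(p,x)=(y+p+x)(j+a+p+x)-\binom{y+p+x}2-\sum_{z=0}^{y+p+x-1}(2p+1-z)^+.
\]
Take $p=a_2$ and $w=\sum_{i\ge3}a_i$. Since $c_2\le\beta=y+p+w$, inequality \eqref{eq:key} yields
\begin{equation}\label{eq:F}
F(p,w)\le r-2+\sum_{i\ge3}a_i(2a_i+3).
\end{equation}

We first eliminate the colors $i\ge3$. The difference
\[
F(p,x+1)-F(p,x)=j+a+1+p+x-(p+1-y-x)^+
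\]
is increasing in $x$. For $0\le x\le p-1$ it is at least $a+4+2x$, because $j,y\ge2$. Using $a_i\le p\le a$ for $i\ge3$, we get
\[
F(p,w)-F(p,0)\ge\sum_{i\ge3}\big(F(p,a_i)-F(p,0)\big)\ge\sum_{i\ge3}a_i(a+a_i+3)\ge\sum_{i\ge3}a_i(2a_i+3).
\]
Together with \eqref{eq:F}, this shows that $r\ge\varphi(p):=F(p,0)+2$.

It remains to minimize $\varphi$ over $0\le p\le a$. We have
\[
\varphi(p)=\begin{cases}
2+(y+p)(j+a+p)-\binom{y+p}2-(p+1)(2p+1)&\text{if }0\le p\le y-2,\\[2pt]
2+(y+p)(j+a-p-1)&\text{if }y-2\le p\le a.
\end{cases}
\]
Both expressions are concave in $p$, so the minimum is attained at $0$, $y-2$ or $a$. Direct calculation gives
\begin{align*}
\varphi(y-2)-\varphi(a)&=(a-y+2)(2y-j-1),\\
\varphi(y-2)-\varphi(0)&=\tfrac12(y-2)(2j+2a-3y+1).
\end{align*}
The first difference is non-negative if $j\le2y-1$, and the second if $j\ge2y$. Hence $r\ge\min\{\varphi(0),\varphi(a)\}$. Finally, $\varphi(0)=g(y)$ and
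\[
\varphi(a)=2+(m-2)(j-1)=\frac{mj}2+\frac{(m-4)(j-2)}2\ge\frac{mj}2.
\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
The lower bound follows from Lemmas~\ref{lem:sum} and~\ref{lem:odd}.

All our constructions have the following form. Partition the vertices into $S_1,\dots,S_r$ and a non-empty set $R$, and place a colored graph $G'$ on $R$. Add all edges meeting $S=\bigcup_iS_i$, and give such an edge the least color $i$ for which it meets $S_i$. The resulting graph $G$ satisfies
\[
\delta(G)=|S|+\delta(G')\qquad\text{and}\qquad\lf(G_i)\le2|S_i|+\lf(G'_i).
\]

Let $t=\lceil\lambda/2\rceil$. Then $\delta\le rt$ or $n\le(r+1)t+1$. In the first case take $|S|=\delta$, all $|S_i|\le t$, and $G'$ edgeless. In the second take $S_1=\varnothing$, all $|S_i|\le t$, and for $G'$ a clique of color $1$ with at most $2t+1$ vertices. In both cases $\delta(G)\ge\delta$ and $\lf(G_i)\le2t$ for all $i$. These are the constructions of \cite{BCL} and \cite{CL}. It remains to achieve $\lf(G_i)\le2s+1$ when $\lambda=2s+1$ and one of (a), (b), (c) holds.

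If (a) holds, let all $S_i$ have size $s$. Let $G'$ be a graph with $m$ vertices, minimum degree $j$ and $\lceil mj/2\rceil\le r$ edges, and give these edges distinct colors.

If (b) holds, let $S_1=\varnothing$ and $|S_i|=s$ for $i\ge2$. Split $R$ into a clique $C$ of size $2s+2$, colored $1$, and a clique $B$ of size $b$. Put $D=m-1-j\ge0$. Join each vertex of $B$ to
\[
j+s-b+1=2s+2-D\ge0
\]
vertices of $C$, distributing these edges over $C$ as evenly as possible. As $b\le2s+2$, every vertex of $C$ receives at least $b-D$ of them. Since $2s+1+b-D=j+s$, we have $\delta(G')\ge j+s$, and so $\delta(G)\ge\delta$. The number of edges of $G'$ meeting $B$ is $b(j+s)-\binom b2\le r-1$. Give them distinct colors from $2,\dots,r$.

If (c) holds, let $S_1=S_2=\varnothing$ and $|S_i|=s$ for $i\ge3$. Then $2s+2\le|R|\le4s+4$. Cover $R$ by two cliques of size $2s+2$. Color the edges of the first by $1$ and the remaining edges of the second by $2$. Then $\delta(G)\ge(r-2)s+2s+1=\delta$.
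\end{proof}

\section{Discrepancy of Hamilton cycles}\label{sec:ham}

We pass from linear forests to Hamilton cycles by a theorem of P\'osa.

\begin{lemma}[\cite{Posa}]\label{lem:posa}
Let $G$ be a graph of order $n\ge3$. Every linear forest in $G$ with at most $2\delta(G)-n$ edges is contained in a Hamilton cycle.
\end{lemma}

The next construction is that of \cite{FHLT,GKM}, with attention paid to divisibility.

\begin{lemma}\label{lem:constr}
Let $q,K$ be integers such that $q\equiv n\pmod2$,
\[
0\le2\delta-n\le q\le\min\{K,n\},\qquad\text{and}\qquad n-q\le2(r-1)\lfloor K/2\rfloor.
\]
Then $h_r(n,\delta)\le K$.
\end{lemma}

\begin{proof}
Join a clique of size $(n+q)/2$, colored $r$, completely to an independent set of size $(n-q)/2$. The minimum degree is at least $\delta$. Split the independent set into $I_1,\dots,I_{r-1}$, each of size at most $\lfloor K/2\rfloor$, and color the edges meeting $I_i$ by $i$. Every Hamilton cycle has $2|I_i|$ edges of color $i$ for $i<r$, and $q$ edges of color $r$.
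\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:forest} provides a monochromatic linear forest with $\min\{2\delta-n,\Lambda\}$ edges, and Lemma~\ref{lem:posa} extends it to a Hamilton cycle.

For the upper bound, let $q=K=2\delta-n$. Then $2\lfloor K/2\rfloor\ge K-1\ge n/r$, so Lemma~\ref{lem:constr} gives $h_r(n,\delta)\le2\delta-n$. If $\Lambda<2\delta-n$, then $\Lambda+1<n$, so any $\Lambda+1$ edges of a Hamilton cycle form a linear forest. The extremal coloring of Theorem~\ref{thm:forest} then shows that $h_r(n,\delta)\le\Lambda$.
\end{proof}

\section{Colorings of small discrepancy}\label{sec:small}

Let $\mathbf e_1,\dots,\mathbf e_r$ be the standard basis of $\mathbb Z^r$. For an edge $uv$ of color $i$ put $\chi(uv)=\mathbf e_i$, and for a subgraph $H$ let $\chi(H)$ be the sum of $\chi$ over its edges. Let $M_i$ be the largest number of edges of color $i$ in a Hamilton cycle. The following lemma is a sharpened form of the bowtie argument of \cite{CRX}.

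\begin{lemma}\label{lem:pot}
Let $G$ be an $r$-edge-colored graph of order $n$ with $\delta(G)\ge\delta$, and let $z\ge0$ be an integer with $\sum_iM_i\le n+z$. Suppose that $2\delta-n\ge5z+3$, or that $z=0$ and $2\delta-n\ge2$. Then there are a set $W$ of at most $5z$ vertices and a map $p:V(G)\setminus W\to\mathbb Z^r$ such that
\begin{equation}\label{eq:pot}
p(u)+p(v)=2\chi(uv)\qquad\text{for every edge $uv$ of }G-W.
\end{equation}
All values of $p$ are congruent modulo $2$ to one vector $\pi$, and one of the following holds.
\begin{itemize}
\item[(I)] $\pi=\mathbf e_c$ for some color $c$, and every value of $p$ has the form $2\mathbf e_i-\mathbf e_c$.
\item[(II)] $\pi$ has three odd coordinates, $p$ takes at most three values, and only three colors appear in $G-W$.
\end{itemize}
\end{lemma}

\begin{proof}
For an edge $xy$ inside $N(v)$ put $p(v,xy)=\chi(vx)+\chi(vy)-\chi(xy)$. A \emph{switch} consists of a vertex $v$ and two edges $xy,x'y'$ inside $N(v)$, possibly sharing an end, with $p(v,xy)\ne p(v,x'y')$. We claim that there are no $z+1$ vertex-disjoint switches.

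Suppose first that $2\delta-n\ge5z+3$, and that such switches exist. By Lemma~\ref{lem:posa}, some Hamilton cycle $H$ contains the edges $xv,vy,x'y'$ of each of them. In any of the switches, independently of the others, we may move $v$ from between $x$ and $y$ to between $x'$ and $y'$. This changes $\chi(H)$ by a non-zero vector with coordinate sum $0$, so it increases the count of some color. For each color $i$, perform exactly those moves that increase its count. Summing over $i$ gives $\sum_iM_i\ge n+z+1$, a contradiction.

Suppose next that $z=0$ and $2\delta-n\ge2$. Then every Hamilton cycle $H$ has $\chi(H)=M:=(M_1,\dots,M_r)$. Fix a vertex $v$. The graph $G-v$ has minimum degree at least $n/2$, so it has a Hamilton cycle $Q$. Call an edge \emph{good} if it lies inside $N(v)$. Inserting $v$ shows that $p(v,xy)=M-\chi(Q)$ for every good edge $xy$ of $Q$, and the same applies to every Hamilton cycle of $G-v$. Moreover, $Q$ has at least $2\delta-(n-1)\ge3$ good edges.

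Let $xy$ be a good edge not on $Q$. The four edges of $Q$ meeting $x$ or $y$ are distinct. Hence we can orient $Q$ so that at least two of its good edges differ from the two edges leaving $x$ and $y$. Delete the two edges leaving $x$ and $y$, and add $xy$. This gives a Hamilton path $v_1\dots v_{n-1}$ of $G-v$. Its ends have degree sum at least $n$ in $G-v$, so there are at least two indices $1\le i\le n-2$ for which both $v_1v_{i+1}$ and $v_iv_{n-1}$ are edges. Choose one with $v_iv_{i+1}\ne xy$, and replace $v_iv_{i+1}$ by these two edges. The resulting Hamilton cycle of $G-v$ contains $xy$ and a good edge of $Q$. Therefore $p(v,xy)=M-\chi(Q)$ as well. So there is no switch, and the claim is proved.

Let $W$ be the vertex set of a maximal family of disjoint switches. Then $|W|\le5z<2\delta-n$, so any two vertices have a common neighbor outside $W$. In particular, $G-W$ is connected and each of its edges lies in a triangle of $G-W$. For $v\notin W$ put $p(v)=p(v,xy)$, where $vxy$ is any triangle of $G-W$. This is well defined because $G-W$ contains no switch. Evaluating $p(u)$ and $p(v)$ on a triangle containing $uv$ gives \eqref{eq:pot}.

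By \eqref{eq:pot} and connectivity, $p$ is constant modulo $2$. Every value has the form $\mathbf e_i+\mathbf e_{i'}-\mathbf e_{i''}$. If the three indices are distinct, they are the odd coordinates of this vector. Otherwise the vector can be written as $2\mathbf e_i-\mathbf e_c$ for some $i$ and $c$, possibly equal, and $c$ is its only odd coordinate. Together with \eqref{eq:pot}, this gives (I) or (II).
\end{proof}

We apply the lemma as follows. Suppose that for each $x\in W$ we have chosen two neighbors $x',x''\notin W$, all of them distinct, and that $2|W|\le2\delta-n$. By Lemma~\ref{lem:posa}, some Hamilton cycle $H$ contains all the paths $x'xx''$. By \eqref{eq:pot},
\begin{equation}\label{eq:count}
\chi(H)=\sum_{v\notin W}p(v)+\sum_{x\in W}\Big(\chi(xx')+\chi(xx'')-\frac{p(x')+p(x'')}2\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
Dirac's theorem gives $h_r(n,\delta)\ge k$. Let $K$ be the even one of $k,k+1$, and let $q\in\{K-1,K\}$ have the parity of $n$. Since $2\delta-n\le K\le n\le rK$, parity gives $2\delta-n\le q$ and $n-q\le(r-1)K$. So $h_r(n,\delta)\le K$ by Lemma~\ref{lem:constr}. From now on let $k$ be odd.

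(i) If $n=r(k-1)+1$, apply Lemma~\ref{lem:constr} with $q=K=k$. The other two examples are taken from \cite{FHLT} and \cite{CRX}. If $r=3$ and $n=3k$, take $K_{k,k,k}$, which has minimum degree $2k\ge\delta$, and use one color for each pair of parts. In a Hamilton cycle any two colors together appear $2k$ times, so each appears $k$ times. If $r=2$ and $\delta=n/2$, take two disjoint cliques of size $n/2-1$, and two non-adjacent vertices joined to both cliques. Color the edges meeting the $i$th clique by $i$. Every Hamilton cycle has $n/2$ edges of each color.

(ii) Here $n\ge r(k-1)+2$. Suppose that $\delta(G)\ge\delta$ and $M_i\le k$ for all $i$. Then $\sum_iM_i\le n+r-2$, and Lemma~\ref{lem:pot} applies with $z=r-2$. Indeed, if $r=2$, then $n$ is even and $\delta\ge n/2+1$; in this case $W=\varnothing$. If $r\ge3$, then $k\ge2\delta-n\ge10r$ and $|W|\le5(r-2)$.

For $r\ge3$ the map $p$ takes at most $r$ values. Also $n>r(10r-1)$, so $\delta-3|W|>r^2$. Hence we can greedily choose distinct neighbors $x',x''\notin W$ of the vertices $x\in W$ so that $p(x')=p(x'')$ and $\chi(xx')=\chi(xx'')$. For every $r\ge2$, formula \eqref{eq:count} now gives a Hamilton cycle $H$ with
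\[
\chi(H)\equiv n\pi\pmod2.
\]

A color appearing an even number of times on $H$ appears at most $k-1$ times. As $n\ge r(k-1)+2$, at least two coordinates of $\chi(H)$ are odd. So $n$ is odd and (II) holds; in particular $r\ge3$. If $r=3$, then $n=3k$, which was excluded. If $r\ge4$, then by (II)
\[
rk-(r-2)\le n\le3k+2|W|\le3k+10(r-2).
\]
Thus $(r-3)k\le11(r-2)$, contradicting $k\ge10r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $r=2$ we have $\lambda=\min\{\delta,\lfloor2n/3\rfloor\}$. If $\lambda=\delta=2s+1$, then (c) holds, because $n\le2\delta$. If $\lambda=\lfloor2n/3\rfloor=2s+1$, then $n=3s+2$, so $b=0$ and (b) holds. Hence $\Lambda=\lambda$. As $2\delta-n<\delta$, Theorem~\ref{thm:main} gives
\[
h_2(n,\delta)=\min\{2\delta-n,\lfloor2n/3\rfloor\}
\]
whenever $2\delta-n>\lceil n/2\rceil$. The only other case with $\delta>3n/4$ is that $n$ is odd and $2\delta-n=(n+1)/2$. There the same formula follows from Theorem~\ref{thm:below}(i), since $(n+1)/2\le\lfloor2n/3\rfloor$. For $\delta\le3n/4$ the value of $h_2(n,\delta)$ is given by Theorem~\ref{thm:below}. It remains to use $\D(n,\delta)=2h_2(n,\delta)-n$.
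\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bal}]
Suppose that $|f(H)|\le2t-1$ for every Hamilton cycle $H$. Regard the signs as two colors, with basis vectors $\mathbf e_+$ and $\mathbf e_-$, and put $\delta=\delta(G)$. Lemma~\ref{lem:pot} applies with $z=2t-1$. It gives $|W|<10t$, and (I) holds. After reversing all signs if necessary, $V(G)\setminus W$ splits into a set $A$ on which $p=\mathbf e_+$ and a set $I$ on which $p=2\mathbf e_--\mathbf e_+$. By \eqref{eq:pot}, the edges inside $A$ are positive, those between $A$ and $I$ are negative, and $I$ is independent.

A Hamilton cycle has at most $2|I|+2|W|$ negative edges. Hence $2t>n-4|I|-4|W|$, and so $|I|>n/4-11t$. Therefore the set $J$ of $t$-balanced vertices in $I$ has size more than $11t$. Every vertex of $J$ has at least $t$ positive neighbors, and all of them lie in $W$.

We choose $t$ vertices of $W$ together with disjoint pairs of positive neighbors in $J$. Suppose that $i<t$ vertices have been chosen. Then more than $11t-2i>|W|-i$ vertices of $J$ are unused, and each has a positive neighbor among the $|W|-i$ remaining vertices of $W$. Two of them share such a neighbor, so we can continue. Let $X\subseteq W$ be the resulting set of size $t$.

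Looking at the neighborhood of a vertex of $I$, we see that $|A|\ge\delta-|W|$. So every vertex of $W$ has at least $2\delta-n-|W|>2|W|$ neighbors in $A$. Choose disjoint pairs of neighbors in $A$ for all vertices of $W$.

Let $H_1$ be a Hamilton cycle as in \eqref{eq:count} that uses the pairs in $A$. Let $H_2$ be one that uses the pairs in $J$ for the vertices of $X$, and the pairs in $A$ for the rest of $W$. Apply the linear map $\mathbf e_\pm\mapsto\pm1$ to \eqref{eq:count}. The term of a vertex $x\in X$ is at most $2-1=1$ for $H_1$, and equals $2+3=5$ for $H_2$. All other terms agree. Thus $f(H_2)-f(H_1)\ge4t$, a contradiction.
\end{proof}

\noindent{\bf Remark.} The value of $h_r(n,\delta)$ remains undetermined only below the threshold, when $r\ge3$, $k=\lceil n/r\rceil$ is odd, $n/2\le\delta<n/2+5r$, and Theorem~\ref{thm:below}(i) does not apply. There we know only that it is $k$ or $k+1$. We expect it to be $k+1$ when $n$ is large in terms of $r$, but we have not proved this.

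\end{document}
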